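\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mx}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\s}{\mathrm{sgn}}
\newcommand{\pt}{\mathrm{pt}}

\title{The wrapped Fukaya category of plumbings by attaching cells}
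\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karabas and Lee presented the wrapped Fukaya category of a plumbing of cotangent bundles along an arbitrary quiver by generators and differentials. We give a short proof of their formula, for all dimensions $2n\geq 4$, all intersection signs, all gradings of the arrows, and any commutative coefficient ring. The computation at a plumbing point consists of adjoining one $2\times2$ matrix, three of whose entries cancel. The global computation consists of attaching one cell for each vertex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Wrapped Fukaya categories are central to symplectic topology and mirror symmetry, but they can rarely be computed from their definition. For Weinstein manifolds, the work of Ganatra, Pardon and Shende \cite{gps1,gps2} offers another route: cut the manifold into sectors and take a homotopy colimit of their categories. What remains is the algebraic problem of making the colimit explicit.

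Plumbings of cotangent bundles are a natural place to carry this out. Their compact Lagrangians were studied by Abouzaid \cite{Abouzaid11} and by Abouzaid and Smith \cite{AS}. Using Legendrian surgery, Etg\"u and Lekili \cite{EL17,EL19} computed their wrapped Fukaya categories in dimension four, and Asplund \cite{Asplund} treated plumbings of $T^*S^n$ for $n\geq3$. A homotopy colimit diagram for an arbitrary plumbing appears in \cite[Section 6.2]{gps3}. Karabas and Lee \cite{KL} evaluated it, and their formula has since been applied to compact Fukaya categories in \cite{JKL}. The purpose of this paper is to give a simpler proof of that formula.

Fix $n\geq2$ and a commutative ring $k$. A plumbing $P=P(Q,M,\s)$ is specified by a finite quiver $Q$, a connected oriented $n$-manifold $M(v)$ for each vertex $v$, and a sign $\s(e)$ for each arrow $e$. We give $P$ the standard background class and the grading structure determined by integers $\mathbf d=(d_e)_{e\in E(Q)}$; see Section \ref{sec:plumbing}. Let $\cA_v$ be a semifree model of $C_{-*}(\Omega(M(v)\setminus\pt);k)$. Let $\eta_v(z)\in\cA_v$ be a cocycle of degree $2-n$ representing the sphere around the puncture, oriented as the boundary of the complement of a small ball.

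\begin{thm}[Karabas--Lee \cite{KL}]\label{thm:main}
There is a pretriangulated equivalence
\[
\cW(P;\mathbf d)\simeq
\begin{cases}
\cP_2[\{1+y_ex_e\mid e\in E(Q)\}^{-1}]&\text{if }n=2,\\
\cP_n&\text{if }n\geq3,
\end{cases}
\]
where the semifree dg category $\cP_n$ has the following presentation.
\begin{enumerate}[label=(\roman*)]
\item \emph{Objects:} one object $L_v$ for each vertex $v$, corresponding to a cocore of $M(v)$.
\item \emph{Generating morphisms:} at each vertex $v$, the generators of $\cA_v$ and one more endomorphism $h_v$ of $L_v$; for each arrow $e\colon v\to w$, morphisms $x_e\colon L_v\to L_w$ and $y_e\colon L_w\to L_v$.
\item \emph{Degrees:} those of $\cA_v$, and $|h_v|=1-n$, $|x_e|=d_e$, $|y_e|=2-n-d_e$.
\item \emph{Differentials:} those of $\cA_v$, and $dx_e=dy_e=0$. For $n=2$,
\[
dh_v=\eta_v(z)\prod_{\substack{e\colon\bullet\to v\\ \s(e)=-1}}(1+x_ey_e)\prod_{e\colon v\to\bullet}(1+y_ex_e)-\prod_{\substack{e\colon\bullet\to v\\ \s(e)=1}}(1+x_ey_e),
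\]
with any order of the factors in each product. For $n\geq3$,
\[
dh_v=\eta_v(z)+\sum_{e\colon v\to\bullet}(-1)^{nd_e}y_ex_e+\sum_{e\colon\bullet\to v}(-1)^{n(n-1)/2}\s(e)\,x_ey_e .
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The case $\mathbf d=0$ is \cite[Theorem 1.1]{KL}, and the general case is the graded version in \cite[Section 6.2]{KL}. As there, $Q$ may have loops and multiple arrows, and $M(v)$ may have boundary or be noncompact.
\end{rmk}

The proof rests on two observations. The first is local. Near a plumbing point, $P$ is the product of $T^*S^{n-1}$ with a three-ended disk, with one end capped off by $T^*\D^n$. We take the two \emph{uncapped} ends as generators. They are joined by a morphism $x$, and both boundary functors are then tautological. The capped end is the cone of $x$, so capping adjoins an endomorphism of a cone, that is, a $2\times2$ matrix. Three entries cancel against earlier generators. The fourth entry is $y$, and the diagonal of the matrix equation says that the two boundary monodromies are $\pm yx$ and $xy$, or $1+yx$ and $1+xy$ when $n=2$.

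The second observation is global. A manifold with several holes is, up to homotopy, a wedge of the once-punctured manifold and the boundary spheres, with a single $n$-cell attached. This cell is $h_v$, and its attaching map is $dh_v$.

Let us compare with earlier work. Our symplectic input is the same as in \cite{KL}, and the decomposition near a plumbing point is that of \cite[Section 6.2]{gps3}. In \cite[Section 4.2]{KL} the capped end is one of the generators. This makes the cap easy to attach, but it then requires a change of generators among twisted complexes and a computation of the second boundary functor through that change. Our first observation removes both steps. The second removes the induction on dimension for punctured spheres \cite[Section 5.1]{KL}, the explicit homotopy colimit formulas on which that induction relies, and the intermediate plumbing of disks \cite[Section 6.1]{KL}. One argument covers $n=2$ and $n\geq3$, and no result of \cite{KL} is used.

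The algebraic tools are classical. Cell models of loop spaces go back to Adams and Hilton \cite{AH}, and cancellation of generators is Chekanov's destabilization \cite{Chekanov}. The resolution $\cR$ in Section \ref{sec:local} also appears in \cite{KL}, for a different pair of ends. For $n=2$, the maps $x$ and $y$ are the familiar canonical and variation maps of perverse sheaves on a disk \cite{BK,Yeung}, and relations like those for $a$ and $b$ in \eqref{eq:entries} occur in the Chekanov--Eliashberg algebra of the Hopf link \cite[Section 1.4]{EkL}.

\section{Preliminaries}

Section \ref{sec:dg} treats cell attachments, and Section \ref{sec:symp} states the results that we quote from symplectic topology.

\subsection{Dg categories}\label{sec:dg}

We regard $A_\infty$-categories as dg categories over $k$. A dg functor is a \emph{pretriangulated equivalence} if it induces a quasi-equivalence on the categories $\Tw$ of twisted complexes. A dg category is \emph{semifree} if it is freely generated by a well-ordered set of morphisms, the differential of each being a polynomial in the earlier ones.

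We use the following standard facts \cite{Tabuada,Toen}, \cite[Appendix A]{gps2}. Semifree categories are cofibrant, so a strict pushout of semifree categories along a semifree extension is a homotopy pushout. Homotopy pushouts respect pretriangulated equivalences. Localization is itself a homotopy pushout, so it commutes with homotopy pushouts and with derived tensor products.

For a closed morphism $f$ of $\cA$, let $\cA\langle h\mid dh=f\rangle$ be the result of freely adjoining a morphism $h$ with differential $f$. We call this \emph{attaching a cell}. We say that $\cA$ is \emph{flat} if tensoring with each of its morphism complexes preserves quasi-isomorphisms. Cofibrant categories are flat, and so are twisted complexes over a flat category.

Morphisms of a twisted complex $T=(X_1\oplus\dots\oplus X_r,\delta)$, with $X_i\in\cA$, are matrices. Their differential is
\[
Dg=dg+\delta g-(-1)^{|g|}g\delta .
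\]

\begin{lem}\label{lem:cells}
Let $\cA$ be flat.
\begin{enumerate}
\item The category $\cA\langle h\mid dh=f\rangle$ is flat and is the homotopy pushout of $\cA\leftarrow\langle f\rangle\to\langle f,h\mid dh=f\rangle$, where $\langle f\rangle$ is free on one closed arrow. In particular, attaching a cell commutes with homotopy pushouts and localizations.
\item Let $f$ be a closed endomorphism of $T$. Then $(\Tw\cA)\langle H\mid DH=f\rangle$ is pretriangulated equivalent to the category $\cA'$ obtained from $\cA$ by freely adjoining the entries of a matrix $H$, with the differentials prescribed by $DH=f$.
\item The inclusion $\cA\to\cA\langle a,a'\mid da=a',\ da'=0\rangle$ is a quasi-equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Filter by the number of occurrences of $h$. The graded pieces are shifted tensor products of morphism complexes of $\cA$. Hence the new category is flat, and a quasi-equivalence of flat categories remains one after the cell is attached. We may therefore replace $\cA$ by a semifree resolution, for which the strict pushout is a homotopy pushout.

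(2) By (1), we may replace $\Tw\cA$ by its full subcategory on $T$ and the objects of $\cA$. If differentials are ignored, $T$ is the direct sum of the $X_i$, so freely adjoining an endomorphism of $T$ is the same as freely adjoining its entries. The result is thus the full subcategory of $\Tw\cA'$ on $T$ and the objects of $\cA'$.

(3) The differential preserves the number of new letters in a word. Each summand with at least one new letter has the contractible complex $ka\oplus ka'$ as a tensor factor.
\end{proof}

For a space $X$, let $\cC(X)$ be the dg category whose objects are the points of $X$ and whose morphisms are the chains $C_{-*}$ on spaces of Moore paths. If $X$ is connected, then $\cC(X)\simeq C_{-*}(\Omega X)$. The functor $\cC$ preserves homotopy pushouts, being the derived left adjoint of the dg nerve \cite[Proposition 1.3.1.20]{Lurie}, \cite{RZ}.

Let $k[z]$ be the free dg category on one object $L$ and one closed endomorphism $z$ of degree $2-n$. Throughout the paper we put
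\[
(\cS,\epsilon)=
\begin{cases}
(k[z][z^{-1}],\,1)&\text{if }n=2,\\
(k[z],\,0)&\text{if }n\geq3.
\end{cases}
\]
Then $\cC(S^{n-1})\simeq\cS$, where $z$ is the image of the generator of $\pi_{n-1}(S^{n-1})=\pi_{n-2}(\Omega S^{n-1})$; for $n\geq3$ this is the Bott--Samelson theorem \cite{BS}. Up to homotopy, a functor out of $\cS$ is determined by the image of $L$ and the cohomology class of the image of $z$.

A based map $\alpha\colon S^{n-1}\to X$ gives a class $\alpha(z)\in H_{n-2}(\Omega X)$. The constant map gives $\epsilon$. The group law of $\pi_{n-1}(X)$ goes to multiplication if $n=2$, and to addition if $n\geq3$.

\begin{lem}[cf.\ \cite{AH}]\label{lem:AH}
If $X'$ is obtained from $X$ by attaching an $n$-cell along $\alpha\beta^{-1}\in\pi_{n-1}(X)$, then $\cC(X')\simeq\cC(X)\langle h\mid dh=\alpha(z)-\beta(z)\rangle$. In particular, $\cC(\D^n)\simeq\cS\langle H\mid dH=z-\epsilon\rangle$.
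\end{lem}

\begin{proof}
The space $X'$ is the homotopy pushout of $(\alpha,\beta)\colon S^{n-1}\vee S^{n-1}\to X$ and the fold map to $S^{n-1}$. The category of the wedge is free on two generators $z,z'$, inverted if $n=2$, and the fold map sends both to $z$. By Lemma \ref{lem:cells}(3), this functor is equivalent to attaching a cell with $dh=z-z'$. Now apply Lemma \ref{lem:cells}(1).
\end{proof}

\subsection{Symplectic topology}\label{sec:symp}

We use the wrapped Fukaya categories of \cite{gps1,gps2}. They are invariant under deformation, and we pass freely between a Legendrian stop and the corresponding boundary component of a sector. Cotangent bundles carry the Liouville form $-p\,dq$, and morphisms from $K$ to $K'$ come from Reeb chords from $K$ to $K'$.

A polarization, meaning a Lagrangian subbundle $\tau$ of the tangent bundle, determines grading and orientation data, with background class $w_2(\tau)$ \cite[Section 5.3]{gps3}. The \emph{standard} data on a cotangent bundle are those of its polarization by fibers.

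\begin{thm}[\cite{gps2,Abouzaid12}]\label{thm:gps}
Let $F$ be a Weinstein manifold.
\begin{enumerate}
\item \textup{(Gluing, \cite[Section 1.8]{gps2}.)} Let $X$ be a union of Weinstein sectors $X_1$ and $X_2$, meeting along a hypersurface that is disjoint from $\partial X$ and has a neighborhood $F\times T^*[0,1]$. There is a pretriangulated equivalence
\[
\cW(X)\simeq\hocolim\bigl(\cW(X_1)\leftarrow\cW(F)\to\cW(X_2)\bigr),
\]
where the arrows take the product with a fiber of $T^*[0,1]$.
\item \textup{(K\"unneth, \cite[Sections 1.2 and 1.5]{gps2}.)} For a Weinstein sector $Y$, the product of Lagrangians gives a pretriangulated equivalence $\cW(F)\otimes\cW(Y)\simeq\cW(F\times Y)$, compatible with inclusions of sectors in $Y$.
\item \textup{(Cotangent bundles, \cite{Abouzaid12}, \cite[Example 1.36]{gps2}.)} For a manifold $X$, possibly with boundary, $p\mapsto T_p^*X$ extends to a pretriangulated equivalence $\cC(X)\simeq\cW(T^*X)$ for the standard data. It is compatible with the inclusion of a boundary component.
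\end{enumerate}
\end{thm}

Let $\Delta$ be the sector given by a two-dimensional disk with three stops. We call its boundary components \emph{ends}, and number them $1,2,0$ counterclockwise. Let $K_j$ be a cotangent fiber in the collar of end $j$. The Reeb flow is counterclockwise, so there is exactly one chord among $K_1$ and $K_2$, namely $x\colon K_1\to K_2$. Surgery along it produces $K_0$. By the surgery triangle and generation by linking disks \cite[Sections 1.4 and 1.5]{gps2},
\begin{equation}\label{eq:delta}
\cW(\Delta)\simeq\cB:=\bigl(K_1\xrightarrow{\ x\ }K_2\bigr),\qquad K_0\cong\text{a shift of the cone of }x.
\end{equation}

\section{Plumbing spaces}\label{sec:plumbing}

In this section we recall the construction of $P$, decompose it into sectors, and fix its grading structure.

\subsection{Construction of plumbing spaces}

The \emph{plumbing sector} $\Pi_n$ is $\C^n$, with coordinates $q+ip$ and symplectic form $\sum dq_j\wedge dp_j$, stopped at the spheres at infinity $\Lambda_1$ of $\R^n$ and $\Lambda_2$ of $i\R^n$. We parametrize these spheres by $\theta\mapsto\theta$ and $\theta\mapsto i\theta$, for $\theta\in S^{n-1}$.

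For each arrow $e\colon v\to w$, choose closed disks $U_e$ and $U'_e$ in the interiors of $M(v)$ and $M(w)$, all mutually disjoint. Let $N_v$ be $M(v)$ with the interiors of its disks removed, and let $N=\coprod_vN_v$. Orient $\partial U_e$ and $\partial U'_e$ as boundaries of the disks. Choose diffeomorphisms
\[
F_e\colon S^{n-1}\to\partial U_e,\qquad G_e\colon S^{n-1}\to\partial U'_e
\]
of degrees $1$ and $\kappa_e:=(-1)^{n(n-1)/2}\s(e)$, respectively.

\begin{dfn}[{\cite[Section 3]{KL}}]
The plumbing $P(Q,M,\s)$ is obtained from $T^*N$ by gluing in one copy of $\Pi_n$ for each arrow $e$, with $\Lambda_1$ attached by $F_e$ and $\Lambda_2$ attached by $G_e$.
\end{dfn}

The \emph{core} $M(v)\to P$ is $N_v$ with its holes filled by the disks $\R^n$ and $i\R^n$. These disks meet with sign $(-1)^{n(n-1)/2}$, so the cores meet with sign $\s(e)$.

\subsection{Decomposition of the plumbing sector}

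We recall from \cite[Section 6.2]{gps3} that, up to deformation,
\begin{equation}\label{eq:decomp}
\Pi_n=T^*\D^n\cup(T^*S^{n-1}\times\Delta).
\end{equation}
Here $T^*\D^n$ is glued to end $0$, and ends $1$ and $2$ are $\Lambda_1$ and $\Lambda_2$ with their given parametrizations.

Indeed, the sector $(\C^n,\Lambda_1)$ is $T^*\D^n$, and $\Lambda_2$ is the sphere at infinity of the fiber over the origin. Move $\Lambda_2$ by the Legendrian isotopy $\theta\mapsto(t\theta,\theta)$, $0\leq t\leq\frac12$, to the outward conormal of the sphere of radius $\frac12$. Now cut along the fibers over the sphere of radius $\frac14$. The inner part is the cotangent bundle of a disk. In polar coordinates, the outer part is the product of $T^*S^{n-1}$ with $T^*[\frac14,1]$ stopped at the point $(\frac12,+\infty)$. The second factor is $\Delta$, with end $1$ on the right, end $2$ at the top, and end $0$ on the left.

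\subsection{Grading structures}\label{sec:grading}

Choose smooth arcs $Y_1,Y_2\subset\Delta$, where $Y_j$ runs from end $0$ to end $j$ and is the zero section in the collars of these ends. We take the arcs to coincide until they branch apart tangentially. Choose a line field on $\Delta$ that is transverse to both arcs and tangent to the fibers in the collars. Together with the fiber polarizations of $T^*N$, $T^*\D^n$ and $T^*S^{n-1}$, it defines a polarization $\tau$ of $P$.

The resulting data are standard on every core. For the grading, this holds on $N_v$ by construction, and $H^1(M(v);\Z)\to H^1(N_v;\Z)$ is injective. For the background class, fill each hole of $N_v$ with the appropriate Lagrangian disk $\D^n\cup(S^{n-1}\times Y_j)$. This gives a Lagrangian immersion of $M(v)$ that is transverse to $\tau$, and it is homotopic to the core because $\Pi_n$ is contractible. Hence $w_2(\tau)$ restricts to $w_2(M(v))$. Since $H^2(P;\Z/2)=\bigoplus_vH^2(M(v);\Z/2)$, this says that $w_2(\tau)$ is the standard background class of $P$.

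The grading structures that are standard on every core form a torsor over $H^1(Q;\Z)$. We obtain all of them by composing, for each $e$, the identification of gradings along $\Lambda_1$ with a shift. This replaces $K_1$ by a shift, so the chord $x$ in the copy of $\Delta$ belonging to $e$ can be given any degree $d_e$. We write $\cW(P;\mathbf d)$ for the resulting category. The grading called standard in \cite{KL} is $\mathbf d=0$.

\section{Wrapped Fukaya category of plumbing sectors}\label{sec:local}

Let $\Phi,\Psi\colon\cS\to\cW(\Pi_n)$ be the functors induced by the boundary components $\Lambda_1$ and $\Lambda_2$, graded so that the chord $x$ has degree $m$. In this section we compute $\cW(\Pi_n)$ together with these functors.

\begin{thm}\label{thm:local}
Let $\cD$ be the semifree dg category with the following presentation.
\begin{enumerate}[label=(\roman*)]
\item \emph{Objects:} $K_1$ and $K_2$.
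\item \emph{Generating morphisms:} $x\colon K_1\to K_2$ and $y\colon K_2\to K_1$.
\item \emph{Degrees:} $|x|=m$ and $|y|=2-n-m$.
\item \emph{Differentials:} $dx=dy=0$.
\end{enumerate}
Then $\cW(\Pi_n)$ is pretriangulated equivalent to $\cD$ if $n\geq3$, and to $\cD[(1+yx)^{-1}]$ if $n=2$. Under this equivalence, $\Phi(L)=K_1$, $\Psi(L)=K_2$, and
\[
\Phi(z)=\epsilon+(-1)^{nm}yx,\qquad\Psi(z)=\epsilon+xy .
\]
\end{thm}

\begin{proof}
We first take $m=1$. When $n=2$, we postpone all localizations to Step 4, as Lemma \ref{lem:cells}(1) allows.

\smallskip\noindent\emph{Step 1: the product.}
By Theorem \ref{thm:gps} and \eqref{eq:delta}, we have $\cW(T^*S^{n-1}\times\Delta)\simeq\cS\otimes\cB$, and the functor of end $j$ sends $z$ to $z_j:=z\otimes1_{K_j}$. We abbreviate $L\otimes K_j$ to $K_j$. The category $k[z]\otimes\cB$ is generated by $z_1,z_2,x$, subject to $xz_1=(-1)^nz_2x$. Let $\cR$ be semifree on the closed morphisms $z_1,z_2,x$ and a morphism $s\colon K_1\to K_2$ with
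\[
ds=(-1)^nz_2x-xz_1 .
\]
Setting $s=0$ gives a quasi-equivalence $\cR\to k[z]\otimes\cB$. Indeed, only $\hom(K_1,K_2)$ has changed, and there $d$ maps the span of the words $z_2^isz_1^j$ injectively to the span of the words $z_2^ixz_1^j$, with cokernel free on the words $z_2^ix$.

Up to a shift, $K_0$ is the twisted complex $T=(K_1\oplus K_2,\delta)$, and $z\otimes1_T$ is the diagonal matrix with entries $z_1,z_2$. Over $\cR$, this matrix lifts to $Z$, where
\[
\delta=\mx{0&0\\x&0},\qquad Z=\mx{z_1&0\\s&z_2}.
\]
The equation $DZ=0$ is the formula for $ds$.

\smallskip\noindent\emph{Step 2: the cap.}
By \eqref{eq:decomp}, Theorem \ref{thm:gps} and Lemma \ref{lem:AH}, the category $\cW(\Pi_n)$ is obtained by attaching a cell that kills $z-\epsilon$ at end $0$. A shift does not affect this operation, so we must kill $Z-\epsilon$ on $T$. By Lemma \ref{lem:cells}(2), this adjoins to $\cR$ the entries of a matrix $H$ of degree $1-n$:
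\[
H=\mx{a&y\\c&b},\qquad dH+\delta H+(-1)^nH\delta=Z-\epsilon .
\]
Since $\delta H=\left(\begin{smallmatrix}0&0\\xa&xy\end{smallmatrix}\right)$ and $H\delta=\left(\begin{smallmatrix}yx&0\\bx&0\end{smallmatrix}\right)$, the equation reads
\begin{equation}\label{eq:entries}
\mx{da&dy\\dc&db}=\mx{z_1-\epsilon-(-1)^nyx&0\\ s-xa-(-1)^nbx&z_2-\epsilon-xy}.
\end{equation}

\smallskip\noindent\emph{Step 3: cancellation.}
The morphisms $da,db,dc$ differ from $z_1,z_2,s$ by polynomials in $x,y,a,b$. Hence the category of Step 2 is freely generated by
\[
x,\ y,\qquad a,\ da,\qquad b,\ db,\qquad c,\ dc .
\]
By Lemma \ref{lem:cells}(3), the inclusion of $\cD$ is a quasi-equivalence. The diagonal of \eqref{eq:entries} shows that $\Phi(z)=z_1$ is cohomologous to $\epsilon+(-1)^nyx$, and that $\Psi(z)=z_2$ is cohomologous to $\epsilon+xy$.

\smallskip\noindent\emph{Step 4: inverses and shifts.}
If $n=2$, we must still invert $z_1$ and $z_2$, that is, $1+yx$ and $1+xy$. It suffices to invert the first, because $1-x(1+yx)^{-1}y$ is then inverse to $1+xy$ in cohomology.

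For general $m$, the functor $\Phi$ is composed with a shift. Let $u$ be the tautological closed isomorphism of degree $m-1$ from the shifted object to $K_1$, and put $x'=xu$ and $y'=u^{-1}y$. These have the stated degrees, and $x'y'=xy$. By the Koszul sign rule, the shifted functor sends $z$ to
\[
(-1)^{n(m-1)}u^{-1}\bigl(\epsilon+(-1)^nyx\bigr)u=\epsilon+(-1)^{nm}y'x',
\]
where we used that $\epsilon=0$ for odd $n$.
\end{proof}

\section{Wrapped Fukaya category of cotangent bundles of punctured manifolds}

By Theorem \ref{thm:gps}(3), computing $\cW(T^*N_v)$ is a problem in topology. We fix a vertex and drop it from the notation. Thus $N$ is the complement in $M$ of the interiors of disks $U_1,\dots,U_r$, and $\cA$ is a semifree model of $C_{-*}(\Omega(M\setminus\pt))$. Let $f_i\colon S^{n-1}\to\partial U_i$ be diffeomorphisms of degree $1$ for $i\leq l$ and of degree $-1$ for $i>l$.

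\begin{prp}\label{prp:holes}
The category $\cC(N)$ is quasi-equivalent to the free product of $\cA$ and $r$ copies of $\cS$, with generators $z_1,\dots,z_r$, with one cell $h$ attached by
\[
dh=\begin{cases}
\eta(z)\,z_1\cdots z_l-z_{l+1}\cdots z_r&\text{if }n=2,\\
\eta(z)+z_1+\dots+z_l-z_{l+1}-\dots-z_r&\text{if }n\geq3.
\end{cases}
\]
The functor induced by $f_i$ sends $z$ to $z_i$.
\end{prp}

\begin{proof}
Since $M$ is connected and $n\geq2$, there is a closed ball $B$ in the interior of $M$ whose interior contains all the $U_i$. The closure $M^*$ of $M\setminus B$ is homotopy equivalent to $M\setminus\pt$, and $\eta$ parametrizes $\partial M^*\cap B=\partial B$ with the orientation opposite to that induced by $B$.

Join the spheres $\partial U_i$ by arcs to a base point on $\partial B$. Then $B\cap N$ is homotopy equivalent to the wedge of the spheres $f_1,\dots,f_r$, and $\partial B$ represents the product of the positively oriented spheres $\partial U_i$. For $n=2$, any order of this product can be realized by the choice of arcs, and for $n\geq3$ the order is irrelevant. So we may assume that
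\[
[\partial B]=f_1\cdots f_l\,(f_{l+1}\cdots f_r)^{-1}\in\pi_{n-1}(B\cap N).
\]
Now $N$ is the union of $M^*$ and $B\cap N$ along $\partial B$, so it is homotopy equivalent to the double mapping cylinder of the two inclusions of $\partial B$. Collapse the segment over the base point. The result is $M^*\vee\bigvee_{i=1}^rS^{n-1}$ with one $n$-cell attached along
\[
\eta\cdot[\partial B]=(\eta f_1\cdots f_l)(f_{l+1}\cdots f_r)^{-1}.
\]
The functor $\cC$ takes the wedge to the free product, and Lemma \ref{lem:AH} accounts for the cell.
\end{proof}

\section{Wrapped Fukaya category of plumbings}

It remains to substitute Theorem \ref{thm:local} into Proposition \ref{prp:holes}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cD_e$ be the category of Theorem \ref{thm:local} for $m=d_e$, with generators $x_e,y_e$, and with $1+y_ex_e$ inverted if $n=2$. Put $\cE=\coprod_e(\cS\amalg\cS)$. Theorems \ref{thm:gps} and \ref{thm:local} give a pretriangulated equivalence
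\begin{equation}\label{eq:global}
\cW(P;\mathbf d)\simeq\hocolim\Bigl(\cC(N)\xleftarrow{\ (F_e,G_e)\ }\cE\xrightarrow{\ (\Phi,\Psi)\ }\coprod_e\cD_e\Bigr).
\end{equation}
If some $M(v)$ is noncompact, then $\cW(P;\mathbf d)$ is the direct limit over an exhaustion by compact submanifolds with boundary. Since $\cC$ and homotopy pushouts commute with such limits, \eqref{eq:global} holds in this case too.

By Proposition \ref{prp:holes}, $\cC(N)$ is built from $\cE$ by two homotopy pushouts.
\begin{enumerate}[label=(\alph*)]
\item Adjoin each $\cA_v$, on an object $L_v$, and identify with $L_v$ the objects of the copies of $\cS$ that belong to the holes of $N_v$.
\item Attach one cell $h_v$ for each vertex $v$.
\end{enumerate}
By the pasting law for pushouts, \eqref{eq:global} is built from $\coprod_e\cD_e$ by the same two operations.

Before localization, $\cD_e$ is freely generated over its two objects by $x_e$ and $y_e$. So (a) yields $\coprod_v\cA_v$ with $x_e\colon L_v\to L_w$ and $y_e\colon L_w\to L_v$ freely adjoined for every arrow $e\colon v\to w$, and with $1+y_ex_e$ inverted if $n=2$. Operation (b) attaches $h_v$ by the formula of Proposition \ref{prp:holes}, with each $z_i$ replaced by its image under $\Phi$ or $\Psi$:
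\[
\begin{array}{c|c|c}
\text{hole of }N_v&\text{degree of }f_i&\text{image of }z_i\\ \hline
U_e,\ \ e\colon v\to\bullet&1&\epsilon+(-1)^{nd_e}y_ex_e\\
U'_e,\ \ e\colon\bullet\to v&\kappa_e&\epsilon+x_ey_e
\end{array}
\]
For $n\geq3$ we have $\epsilon=0$ and $\kappa_e=(-1)^{n(n-1)/2}\s(e)$, which gives the additive formula for $dh_v$. For $n=2$ we have $\epsilon=1$ and $\kappa_e=-\s(e)$, which gives the multiplicative formula; the holes of each degree may be numbered in any order. Finally, $L_v$ is the image of a cotangent fiber of $N_v$, which is a cocore of $M(v)$.
\end{proof}

\begin{rmk}
If $M(v)=S^n$, then $\cA_v=k$ and $\eta_v(z)=\epsilon$. The formulas then specialize to those from which \cite[Sections 6.3 and 6.4]{KL} obtain Ginzburg dg categories and derived multiplicative preprojective algebras.
\end{rmk}

\end{document}
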